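# Statistically homogeneous and isotropic universes with cosmic backreaction: regular exact models and the size their structures must have

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth, statistically homogeneous and isotropic dust solutions with large backreaction are constructed in an arbitrary flat ΛCDM cheese. They have a simultaneous big bang, no surface layers or shell crossings, and are future geodesically complete. Their backreaction can have either sign and can exceed the matter term by any factor. Their holes are at least horizon-sized, and two general results explain why. First, an optimal inequality, requiring neither symmetry nor a background metric, bounds the backreaction by the variance of the expansion rate on scales above the spatial curvature radius. Together with a lower bound, it shows that small dust structures evolving on the Hubble time cannot produce significant backreaction. Second, pressure does not remove this obstruction for small untrapped spherical holes. Finally, the relation $1+z=1/a_D$ is shown to be exact for one moment of the redshift, to hold on most rays when structures are small and slow, and to fail by an arbitrarily large factor in the new models.

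## I. Introduction

A Friedmann-Lemaitre-Robertson-Walker (FLRW) model describes the average universe only if structures leave the mean expansion unaffected. For irrotational dust, with $ds^2=-dt^2+g_{ij}dx^idx^j$ and $c=1$, their effect is expressed by the Buchert equations [1],

$$3H_D^2=8\pi G\langle\rho\rangle-\tfrac12\langle{}^{(3)}R\rangle+\Lambda-\tfrac12Q,\qquad 3\frac{\ddot a_D}{a_D}=-4\pi G\langle\rho\rangle+\Lambda+Q.\tag{1}$$

Here brackets denote volume averages, $a_D^3$ is the volume normalized to 1 at the observation time $t_0$, and $H_D=\dot a_D/a_D$. In terms of the expansion rate $\Theta$ and shear $\sigma_{ij}$, the kinematical backreaction is

$$Q=\tfrac23\left(\langle\Theta^2\rangle-\langle\Theta\rangle^2\right)-\langle\sigma_{ij}\sigma^{ij}\rangle .\tag{2}$$

The density parameters used below are $\Omega_Q=-Q/(6H_D^2)$ and $\Omega_m=8\pi G\langle\rho\rangle/(3H_D^2)$.

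Volume averages are useful only if they can be related to observations. Räsänen [2] argued that

$$1+z\simeq 1/a_D\tag{3}$$

when space is statistically homogeneous and isotropic and structures change little while light crosses the homogeneity scale. This "covariant scheme" is now used to constrain backreaction with data [3]. The template scheme [4], in the version used in [5], predicts the same redshift.

To test such schemes, Koksbang [5] called for exact, statistically homogeneous and isotropic solutions with small, slowly evolving structures and significant backreaction. Each of the closest existing models has a defect. Those of Kai et al. [6] end in collapse singularities, the Tardis model [7] has surface layers, and the planar model of [8] is not statistically isotropic. Multi-region models such as [9, 10] are not solutions of the Einstein equation. The model of [5] is regular, and $|\Omega_Q|/\Omega_m$ reaches about 8.5%. However, it needs an inhomogeneous big bang and a finely tuned closed cheese with density parameters of order $10^4$. It was proposed there that pressure could confine the large curvature to the holes of an ordinary cheese.

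In the other direction, $Q$ is a boundary term in Newtonian gravity [11]. The relativistic smallness results [12, 13] assume a metric close to a background, an assumption that is disputed [14].

Section II bounds $Q$ without that assumption, showing that the goal of [5] cannot be reached with small dust structures evolving on the Hubble time. It then constructs regular models with an ordinary cheese and large holes. Sections III and IV derive exact and average redshift relations, which section V applies to the models. Section VI is a summary.

## II. LTB Swiss-cheese models with backreaction

In a Swiss-cheese model, disjoint comoving balls of an FLRW "cheese" are replaced by inhomogeneous "holes". The holes used here are built from the Lemaitre-Tolman-Bondi (LTB) solution,

$$ds^2=-dt^2+\frac{A'^2}{1-k}dx^2+A^2d\Omega^2,\qquad \dot A^2=\frac{2M}{A}-k+\frac{\Lambda}{3}A^2,\qquad 4\pi G\rho=\frac{M'}{A^2A'},\tag{4}$$

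where $k$ and $M$ depend only on $x$, and primes denote $\partial_x$.

Throughout, slices are orthogonal to the fluid and complete. Their curvature, their expansion tensor $K_{ij}$ and the derivatives of both are bounded, locally uniformly in time. The values of these bounds enter no estimate unless stated.

On a closed slice, averages are taken over the whole slice. Otherwise they are limits over comoving domains $D_n$ such that the volume within any fixed distance of $\partial D_n$ is a vanishing fraction of the volume of $D_n$. The limits exist almost surely in the models below, and in general they may be taken along an ultrafilter. A bounded divergence of a bounded vector field then averages to zero, so one may integrate by parts inside averages. The notation $\|T\|^2=\langle|T|^2\rangle$ is used.

### A. Obtaining backreaction

The Swiss-cheese theorem of [7] excludes significant backreaction from small, regular Szekeres dust holes. This subsection obtains such a conclusion without restricting the form of the metric.

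Put $S_{ij}=K_{ij}-H_Dg_{ij}$ with $H_D=\langle\Theta\rangle/3$, and let $\theta=\mathrm{tr}\,S=\Theta-\langle\Theta\rangle$. The momentum constraint and equation (2) read

$$\nabla^jS_{ij}=\nabla_i\theta,\qquad Q=\langle\theta^2-|S|^2\rangle .\tag{5}$$

A tensor $T$ is smoothed over a length $L$ by taking the unique bounded solution $T_L$ of $T_L-L^2\nabla^2T_L=T$. Define the seminorm

$$\|T\|_L^2:=\langle T\cdot T_L\rangle=\|T_L\|^2+L^2\|\nabla T_L\|^2 .\tag{6}$$

In flat space this is the power in $T$ weighted by $1/(1+q^2L^2)$, where $q$ is the wave number. It thus measures the variance on scales above $L$.

Smoothing commutes with the trace, so $\|\theta\|_L^2\le3\|S\|_L^2$. Also $\|S\|_L^2\le\|S\|\,\|S_L\|$. Hence $\|S\|_L$ is small whenever the smoothed expansion tensor is close to $H_Dg_{ij}$, that is, whenever the expansion is homogeneous and isotropic on the scale $L$.

Finally, let $B_{ij}=\epsilon_i{}^{kl}\nabla_kK_{lj}$ be the curl of $K$. Up to sign it is the magnetic Weyl tensor.

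**Theorem 1.** *Consider any slice satisfying (5).*

*(a) If the spatial Ricci tensor obeys $R_{ij}\ge-\frac{2}{3L^2}g_{ij}$, then*

$$Q\le\tfrac23\|\theta\|_L^2 .\tag{7}$$

*For every $L$, equality holds for some inhomogeneous dust initial data.*

*(b) If all spatial sectional curvatures have modulus at most $1/(6L^2)$, then*

$$-45\|S\|_L^2-4L^2\|B\|^2\le Q\le2\|S\|_L^2 .\tag{8}$$

*Proof.* Define $v=-L^2\nabla\theta_L$ and the symmetric tensor $U=S-\nabla v$. Then $\mathrm{div}\,v=\theta-\theta_L$ and $\mathrm{tr}\,U=\theta_L$. Expanding gives

$$\langle\theta_L^2-|U|^2\rangle=Q-2\langle\theta\,\mathrm{div}\,v-S\cdot\nabla v\rangle+\langle(\mathrm{div}\,v)^2-|\nabla v|^2\rangle .$$

The middle term vanishes after integration by parts, by (5). The last term equals $\langle R_{ij}v^iv^j\rangle$, by Bochner's formula. With $U^\circ$ the trace-free part of $U$, this gives the exact identity

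$$Q=\tfrac23\|\theta_L\|^2-\|U^\circ\|^2-\langle R_{ij}v^iv^j\rangle .\tag{9}$$

Under hypothesis (a), $-\langle R_{ij}v^iv^j\rangle\le\frac23L^2\|\nabla\theta_L\|^2$. Inequality (7) now follows from (6).

For equality, take a closed manifold of constant curvature $-1/(3L^2)$ and any function $\phi\not\equiv0$ of mean zero. Set

$$K=Hg+\nabla\nabla\phi-\frac{\phi}{3L^2}\,g .$$

This satisfies the momentum constraint, with $\theta_L=-\phi/L^2$, $v=\nabla\phi$ and $U^\circ=0$, so (7) is saturated. The Hamiltonian constraint gives $\rho>0$ when the constant $H$ is large.

The upper bound in (b) follows from (a). The lower bound is proved in appendix A. ∎

Equation (2) alone gives only $Q\le\frac23\|\theta\|^2$. Theorem 1 shows that shear cancels the part of this variance lying well below the curvature radius, whatever its amplitude.

The use of Bochner's formula comes from the almost-Schur lemma of De Lellis and Topping [15]. Its extension by Cheng [16] implies $Q\le\frac23\|\theta\|^2/(1+\lambda_1L^2)$ on a closed slice satisfying (a), where $\lambda_1$ is the first nonzero eigenvalue of $-\nabla^2$. That estimate reduces to the trivial one in a large universe, where $\lambda_1\to0$, whereas (7) does not depend on the size of the slice. An analogue of (9) for a Newtonian theory on spaces of constant curvature was found by Vigneron [17].

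For dust, the curvature hypotheses follow from slow evolution. The assumptions of the covariant scheme can be made quantitative as

$$|\Lambda|\le\omega^2,\qquad|\partial_t^nK^i{}_j|\le\omega^{n+1}\quad(n=0,1,2),\qquad\|S\|_L\le\varepsilon\omega .\tag{10}$$

Here $1/\omega$ is the evolution time of the structures and $\varepsilon$ is the residual inhomogeneity and anisotropy on the scale $L$. Slow evolution means $\omega L\ll1$. Below, $c_0$ and $C$ denote positive universal constants.

**Corollary.** *Irrotational dust satisfying (10) with $\omega L\le c_0$ has*

$$|Q|\le C\left(\varepsilon^2+\omega^2L^2\right)\omega^2 .\tag{11}$$

*Proof.* Eliminating $\rho$ from the evolution equation for $K$ by means of the Raychaudhuri equation gives

$$R^i{}_j=(2\Lambda-\dot\Theta-|K|^2)\delta^i_j-\partial_tK^i{}_j-\Theta K^i{}_j .$$

Thus $|R_{ij}|\le C\omega^2$ and $|\partial_tR_{ij}|\le C\omega^3$. In three dimensions the Ricci tensor determines the sectional curvatures, so Theorem 1(b) applies if $c_0$ is small enough. Identity (A3) of appendix A gives $\|B\|^2\le C\omega^4$, and (8) gives (11). ∎

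If $\omega$ is at most a fixed multiple of $H_D$, then $\Omega_Q\to0$ as $\varepsilon$ and $H_DL$ tend to zero. Curvature cannot emerge in a bounded number of e-folds either, since (1) implies

$$\partial_t\left[a_D^2\left(\langle{}^{(3)}R\rangle+Q\right)\right]=-4H_Da_D^2Q .$$

The pressure-supported holes proposed in [5] would be strongly curved, so they require a separate argument.

**Proposition.** *Let a spherical hole with a regular centre be matched smoothly to a flat cheese with Hubble rate $H$. Let it contain a fluid with arbitrary pressure and $8\pi G\rho+\Lambda\ge0$. Suppose that it contains no future or past trapped or marginally trapped sphere, and that its tangential expansion rate obeys $|H_\perp|\le\omega$. If $A_b$ is its outer areal radius and $d$ its proper radius, then its volume $V$ obeys*

$$(1+\omega^2A_b^2)^{-1/2}\le\frac{V}{\frac{4\pi}3A_b^3}\le1+\tfrac32(HA_b)^2+12(HA_b)^3Hd .\tag{12}$$

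*Proof.* Let $l$ be proper radial distance and $\Gamma=dA/dl$. Define the Misner-Sharp mass $\mathcal M$, including $\Lambda$, by

$$\Gamma^2=1+A^2H_\perp^2-2\mathcal M/A .$$

The constraints give $d\mathcal M/dl=\frac12(8\pi G\rho+\Lambda)A^2\Gamma$, whatever the pressure.

A sphere with $\Gamma=0$ would be trapped or marginally trapped, and $\Gamma=1$ at the centre. Hence $\Gamma>0$, and $\mathcal M$ is non-decreasing from 0 to its boundary value $H^2A_b^3/2$. With $h=HA_b$,

$$1-h^2A_b/A\le\Gamma^2\le1+\omega^2A_b^2 .$$

Since $V=\int4\pi A^2dA/\Gamma$, the lower bound follows. Where $A\ge2h^2A_b$ one has $1/\Gamma\le1+h^2A_b/A$, which gives the first two terms of the upper bound. The rest of the hole has volume at most $4\pi(2h^2A_b)^2d$. ∎

Small, slowly expanding, untrapped holes therefore have nearly the volume of the cheese they replace, for every equation of state.

### B. Explicit models

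Once large holes are accepted, no pressure is needed. Fix $m>0$ and $\Lambda>0$, and let $a(t,\kappa)$ be the expanding solution of

$$\dot a^2=\frac{2m}{a}-\kappa+\frac\Lambda3a^2,\qquad a(0,\kappa)=0,\qquad\kappa\le\kappa_*:=(9m^2\Lambda)^{1/3}.\tag{13}$$

The cheese is the flat ΛCDM model $a_c=a(t,0)$, with Hubble rate $H_c$. All these solutions have $\dot a>0$ for all $t>0$. The one with $\kappa=\kappa_*$ loiters forever, approaching $a_*=(3m/\Lambda)^{1/3}$.

Put $b=-\partial a/\partial\kappa$. Differentiating $t=\int_0^ada/\dot a$ and $\ddot a=-m/a^2+\Lambda a/3$ with respect to $\kappa$ gives

$$b=\frac{\dot a}{2}\int_0^t\frac{dt'}{\dot a^2}>0,\qquad\ddot b=\left(\frac{2m}{a^3}+\frac\Lambda3\right)b .\tag{14}$$

So $b$ is positive and convex, and it vanishes like $t^{4/3}$ at $t=0$. It follows that $\dot b>0$.

Define the volume histories

$$\mathcal V_\kappa(t)=\begin{cases}a^3,&\kappa\le0,\\ a^2(a+2\kappa b),&0<\kappa\le\kappa_*.\end{cases}\tag{15}$$

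The first line describes flat and open FLRW regions. The second will describe a Kantowski-Sachs cylinder [18].

**Theorem 2.** *Choose nonzero $\kappa_1,\dots,\kappa_N<\kappa_*$ and positive weights $w_0,\dots,w_N$ with sum 1. There is a sequence of random Swiss-cheese spacetimes with cheese $a_c$ and the following properties.*

1. *Each is a $C^\infty$ dust solution for all $t>0$, with $\rho>0$. Its big bang is simultaneous, and its density contrast vanishes as $t\to0$.*
2. *Each expands in every direction at every point, and is future timelike and null geodesically complete.*
3. *The probability law of each is ergodic and invariant under all translations and rotations of the cheese.*
4. *Up to normalization, $a_D^3$ converges to $w_0a_c^3+\sum_iw_i\mathcal V_{\kappa_i}$, with all time derivatives, on compact subsets of $t>0$. All terms in (1) converge accordingly.*

*If every $\kappa_i$ is positive, the slices are diffeomorphic to $\mathbb R^3$.*

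Nearly cylindrical regions were used to enlarge the volume of a hole in [6], where shell crossings were also avoided by a monotonic curvature profile. The construction below adds exact cylinders that never collapse, and uses them as necks to open regions.

*Proof.* **The local solution.** Take a profile metric $dx^2+r(x)^2d\Omega^2$, with volume element $dV_0$. Its tangential and radial sectional curvatures are

$$\kappa=\frac{1-r'^2}{r^2},\qquad\kappa_r=-\frac{r''}{r}.$$

With $a$ and $b$ evaluated at $\kappa(x)$, set

$$ds^2=-dt^2+X^2dx^2+r^2a^2d\Omega^2,\qquad X=a+2(\kappa-\kappa_r)b,\qquad4\pi G\rho=\frac{3m}{Xa^2}.\tag{16}$$

Since $\kappa'=-2(\kappa-\kappa_r)r'/r$, one has $(ra)'=r'X$. Where $r'\neq0$, (16) is therefore the solution (4) with $A=ra$, $M=mr^3$ and $k=1-r'^2$. The Einstein equation is an identity in $r$ and finitely many of its derivatives, so by continuity it also holds where $r'=0$.

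Call a profile *admissible* if $\kappa_r\le\kappa<\kappa_*$. Then $X\ge a>0$ and $\dot X\ge\dot a>0$ for all $t>0$. There is thus no shell crossing, and $K$ is positive definite. Where $\kappa=\kappa_r$ is constant, the solution is FLRW. As $t\to0$, both $a/a_c$ and $X/a_c$ tend to 1.

**Three admissible pieces.** Fix $r_c>\kappa_*^{-1/2}$. Let $\chi$ be a smooth non-decreasing function equal to 0 for $x\le0$ and to 1 for $x\ge\delta$.

A *cylinder* has $r=r_c$, so $\kappa=r_c^{-2}$ and $\kappa_r=0$. Its length is arbitrary, and its volume element is $\mathcal V_\kappa\,dV_0$.

A *flare* solves $r'=\chi\sqrt{1+\nu^2r^2}$ with $r(0)=r_c$, for a constant $\nu\ge0$. It has $\kappa\le r_c^{-2}$ and

$$\kappa-\kappa_r=\frac{1-\chi^2}{r^2}+\frac{\chi'\sqrt{1+\nu^2r^2}}{r}\ge0 .$$

It joins the cylinder smoothly to the exterior of a ball in the space of constant curvature $-\nu^2$.

A *cap* closes the cylinder. For $\delta<1$ and $0\le x_1\le\pi/2$, solve

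$$r''=-[1-\chi(x-x_1)]\,r,\qquad r(0)=0,\quad r'(0)=1 .$$

By Sturm comparison with $\sin x$, the solution is positive, and hence concave, on $(0,x_1+\delta]$. The value $r'(x_1+\delta)$ is at least $1-\delta^2/2$ for $x_1=0$ and is negative for $x_1=\pi/2$. It therefore vanishes for some intermediate $x_1$. For that choice $r=\sin x$ near the centre, $r'\ge0$ everywhere, and $r$ is eventually a constant no larger than $1+\delta$.

Because $(r^2\kappa)'=\kappa_r(r^2)'$, the function $\kappa$ is an average of earlier values of the non-increasing function $\kappa_r$. Thus $\kappa_r\le\kappa\le1$. After the cap is rescaled to final radius $r_c$, one has $\kappa\le(1+\delta)^2/r_c^2$. This is below $\kappa_*$ for small $\delta$.

**The holes.** For $\kappa_i>0$, join a cap, a cylinder of radius $\kappa_i^{-1/2}$ and a flare with $\nu=0$. The result is topologically a ball, and it is exactly the cheese near its boundary.

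For $\kappa_i<0$, join two flares back to back, one with $\nu=0$ and one with $\nu^2=-\kappa_i$. The first opens into the cheese. The second opens into a closed hyperbolic manifold of curvature $\kappa_i$ from which a ball has been removed. Finitely generated linear groups are residually finite [19], so any closed hyperbolic manifold has finite covers of arbitrarily large injectivity radius and volume. The required ball therefore fits.

Add flat collars so that all holes have the same outer comoving radius $r_b$. A hole of type $i$ has volume $W_i\mathcal V_{\kappa_i}(t)+E_i(t)$. Here $W_i$ is the $dV_0$-volume of the cylinder or hyperbolic part, which can be arbitrarily large. The smooth function $E_i$ does not depend on $W_i$.

**The distribution of holes.** Take a Poisson process in the cheese and delete every point that has another point within distance $2r_b$ (Matérn's hard-core process [20]). Any sufficiently small number density can be obtained in this way. At each remaining point insert a hole with an independent random type and a uniformly random orientation, so that type $i$ has number density $n_i=w_i/(w_0W_i)$.

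This law is invariant under translations and rotations. It has a finite range of dependence and is therefore ergodic. By the ergodic theorem, the proper volume per unit comoving volume of the original cheese is almost surely

$$a_c^3+\sum_i\frac{w_i}{w_0}\mathcal V_{\kappa_i}+\sum_in_i\left(E_i-\tfrac{4\pi}3r_b^3a_c^3\right).\tag{17}$$

The last sum and all its time derivatives tend to zero as the $W_i$ tend to infinity. The mass element is $3m\,dV_0/(4\pi G)$, so $\langle\rho\rangle$ converges too. Equations (1) then give the convergence of $Q$ and $\langle{}^{(3)}R\rangle$.

**Completeness.** The metrics $g_{ij}(t)$ are complete and increase with $t$, so $t\to\infty$ along every future inextendible causal geodesic. Since $K>0$, the energy $dt/d\lambda$ does not increase along it. Hence the affine parameter $\lambda$ also tends to infinity. ∎

Two cases show the range of the backreaction.

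*Loitering cylinders.* Take $N=1$, and let $w_0\to0$ and $\kappa_1\to\kappa_*$. The averages tend to those of the critical cylinder,

$$H_D=\frac13\left(\frac{\dot X}X+2\frac{\dot a}a\right),\qquad Q=-\frac23\left(\frac{\dot X}X-\frac{\dot a}a\right)^2.$$

As $t\to\infty$ one has $a\to a_*$ and $\dot a\to0$. By (14), the positive function $y=\dot b/b$ obeys $\dot y=\Lambda+o(1)-y^2$, so $y\to\sqrt\Lambda$. Therefore $\dot X/X\to\sqrt\Lambda$, and

$$\Omega_Q\to1,\qquad\Omega_m\to0,\qquad H_D/H_c\to1/\sqrt3 .\tag{18}$$

By Theorem 2, there are regular models that stay arbitrarily close to these values for an arbitrarily long time. In particular, $\Omega_Q/\Omega_m$ has no upper bound within the family.

The effect is already large when the cheese has matter density parameter 0.3. The closed forms in appendix B then give $H_D/H_c\approx0.73$ and $\Omega_Q/\Omega_m\approx0.30$. The outer areal radius of the holes can be as small as about $1.15/H_c$, although their interiors are much longer.

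*Open regions.* For $N=1$ and $\kappa_1<0$, the limit is the usual two-region model, with

$$Q=6f(1-f)(H_1-H_c)^2>0,\qquad H_D>H_c .$$

Here $f$ and $H_1$ are the volume fraction and Hubble rate of the open region.

The construction also works for $\Lambda=0$ on any prescribed interval $0<t\le T$, with $\kappa_*$ replaced by the curvature that turns around at time $T$. Letting $\kappa_1\to-\infty$ with $w_1|\kappa_1|^{3/2}$ fixed gives $a_D^3=\alpha t^2+\beta t^3$ for any $\alpha,\beta>0$. This is the volume history of the tracker solution of [9], which is thus a limit of exact, statistically homogeneous and isotropic solutions.

## III. Exact light propagation

Let $e^i$ be the unit spatial direction of a light ray in a dust spacetime. The geodesic equation gives

$$\ln(1+z)=\int_{t_e}^{t_0}K_{ij}e^ie^j\,dt,\qquad\frac{De^i}{dt}=-2K^i{}_je^j+(K_{jk}e^je^k)e^i ,\tag{19}$$

where $D/dt$ includes the spatial connection. Let $\mathbb E$ denote the mean over observers at $t_0$, weighted by volume, and over directions on their skies. The emission time $t_e$ is held fixed.

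**Theorem 3.** *Let $F$ be a bounded function of the position and direction at emission, and let $\bar F$ be its mean over directions. Then*

$$\mathbb E\left[(1+z)^{-3}F\right]=a_D^3(t_e)\,\langle\bar F\rangle_{t_e}.\tag{20}$$

The change of measure behind (20), and the resulting formula for the volume of a Cauchy surface, are due to Chernov and Nemirovski [21]. What is added here is the passage to Buchert averages and the consequences for relation (3).

*Proof.* Light rays are the trajectories of the Hamiltonian $E=(g^{ij}p_ip_j)^{1/2}$. The flow preserves $d^3x\,d^3p=E^2dE\,d\Omega\,dV$ and commutes with rescalings of $p$. Hence

$$dV_e\,d\Omega_e=(1+z)^{-3}\,dV_{\rm obs}\,d\Omega_{\rm obs}.$$

Multiply by $F$, integrate over all rays observed in $D_n$, and divide by $4\pi$ times the volume of $D_n$ at $t_0$. Rays travel a bounded distance, so the rays observed in $D_n$ and those emitted in $D_n$ differ only within a fixed distance of $\partial D_n$. That contribution vanishes in the limit. ∎

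Taking $F=1$ and applying Jensen's inequality gives

$$\mathbb E\left[(1+z)^{-3}\right]=a_D^3,\qquad\mathbb E\ln(1+z)\ge-\ln a_D .\tag{21}$$

Equality holds in the second relation only if almost all rays have the same redshift. Taking $F=\theta$ and $F=\sigma_{ij}e^ie^j$ shows that, with the weight $(1+z)^{-3}$, the expansion fluctuation and the projected shear average to zero separately.

It was suggested in [5] that averaging over observers might improve the agreement with (3). By (21), it makes the agreement exact for the inverse third moment, while the ordinary mean is biased upwards.

## IV. Average light propagation

Under the conditions (10), relation (3) also holds on most individual rays.

**Theorem 4.** *Suppose that (10) holds on $[t_e,t_0]$, with $\omega L\le c_0$. With $T=t_0-t_e$,*

$$\mathbb E\,\big|\ln[(1+z)a_D(t_e)]\big|\le Ce^{7\omega T}(\varepsilon+\omega L).\tag{22}$$

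The proof writes the leading fluctuation as a total derivative along the ray, as is done perturbatively in [13]. The field $v$ of Theorem 1 takes the place of the peculiar velocity.

*Proof.* By (19),

$$Y:=\ln[(1+z)a_D]=\int_{t_e}^{t_0}S_{ij}e^ie^j\,dt,$$

so $|Y|\le2\omega T$. The same bound holds for every later emission time $t$. Theorem 3 therefore gives

$$\mathbb E[F(x(t))]\le e^{6\omega T}\langle F\rangle_t\qquad\text{for }F\ge0 .\tag{23}$$

Insert $S=U+\nabla v$ and use

$$\frac{d}{dt}(v_ie^i)=e^ie^j\nabla_iv_j+e^i\partial_tv_i+v_i\frac{De^i}{dt}.$$

This yields

$$|Y|\le|v|_{t_e}+|v|_{t_0}+\int_{t_e}^{t_0}\left(|U|+|\partial_tv_i|+3\omega|v|\right)dt .\tag{24}$$

Equation (6) gives $\|v\|\le\sqrt3\,\varepsilon\omega L$. Estimate (A2), with $\|B\|\le C\omega^2$, gives $\|U\|\le C(\varepsilon+\omega L)\omega$.

It remains to bound $\partial_tv_i=-L^2\partial_i\psi$, where $\psi=\partial_t\Theta_L$. Multiplying the equation for $\Theta_L$ by $\sqrt{\det g}$ and differentiating in time gives

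$$\psi-L^2\nabla^2\psi=\dot\Theta+\Theta(\Theta-\Theta_L)+L^2\nabla_i\left[(\Theta g^{ij}-2K^{ij})\nabla_j\Theta_L\right].$$

Multiply by $\psi$ and average. Since $\|\Theta_L\|$ and $L\|\nabla\Theta_L\|$ are at most $\|\Theta\|\le C\omega$,

$$\|\psi\|^2+L^2\|\nabla\psi\|^2\le C\omega^2\left(\|\psi\|+L\|\nabla\psi\|\right).$$

Thus $\|\partial_tv_i\|\le C\omega^2L$. Applying (23) and the Cauchy-Schwarz inequality to each term of (24) proves (22). ∎

Since $S_{ij}e^ie^j=\theta/3+\sigma_{ij}e^ie^j$, the theorem establishes, under (10), the kind of cancellation between expansion fluctuations and projected shear that was seen in [7]. The same hypotheses also force the backreaction to be small, by (11).

## V. Light propagation results

The cancellation did not occur in the model of [5], and it was left open whether peculiarities of that model were responsible. The models of Theorem 2 have an ordinary cheese, a simultaneous big bang and no blueshifts, so they give a cleaner test.

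Fix $t_e$ and $t_0$. As the $W_i$ grow, all but a vanishing fraction of observers have their whole past light cone back to $t_e$ inside a single homogeneous region.

In a cylinder, the momentum of a photon along the axis scales as $1/X$, and its transverse momentum scales as $1/a$. If $\mu$ is the cosine of the observed angle to the axis, then

$$(1+z)^2=\mu^2\frac{X^2(t_0)}{X^2(t_e)}+(1-\mu^2)\frac{a^2(t_0)}{a^2(t_e)}.$$

Put $\tau=\sqrt\Lambda\,(t_0-t_e)$. In the limit leading to (18),

$$1+z\to\sqrt{1+\mu^2(e^{2\tau}-1)},\qquad 1/a_D\to e^{\tau/3},\tag{25}$$

with $\mu$ uniformly distributed on $[-1,1]$. The mean of $(1+z)^{-3}$ is $e^{-\tau}$, as (21) requires.

However, $1+z\ge|\mu|e^\tau$ in this limit. For any $J>1$, the fraction of rays with $1+z\le J/a_D$ is therefore at most $Je^{-2\tau/3}$. Choosing first $\tau$ and then a model close enough to the limit proves the following.

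**Theorem 5.** *For any $J>1$ and $\eta>0$, there are a model of Theorem 2 with slices $\mathbb R^3$ and times $t_e<t_0$ such that $1+z>J/a_D(t_e)$ on all but a fraction $\eta$ of the rays.*

In this limit $\theta$ vanishes, and the whole discrepancy comes from the projected shear. Statistical homogeneity, isotropy and regularity are thus not sufficient for (3).

In the two-region limit, the distances are also known exactly. Almost every observer measures the redshift-distance relation of either the flat or the open FLRW model. The observed Hubble constant is then $H_c$ or $H_1$, whereas (3) corresponds to the intermediate value $H_D$.

## VI. Summary

Regular, statistically homogeneous and isotropic dust universes with large backreaction exist in any flat ΛCDM cheese. Compared with [5], they need neither an extreme cheese nor an inhomogeneous big bang, and the ratio $|\Omega_Q|/\Omega_m$ is unbounded rather than about 8.5%.

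They are not realistic, because their holes are at least horizon-sized. The bounds (7), (8) and (11) show that irrotational dust evolving on the Hubble time cannot give significant backreaction with a small homogeneity scale, regardless of symmetry. Bound (12) shows that pressure does not help in small untrapped spherical holes.

The relation $1+z=1/a_D$ is always exact for the inverse third moment of $1+z$. It holds on most rays under the slow-evolution conditions (10), where the backreaction is small. It can fail by any factor when the backreaction is large.

Two questions remain open. No general counterpart of Theorems 3 and 4 has been proved for the angular diameter distance. Also, virialized objects involve vorticity, velocity dispersion and rates far above $H_D$, so the bounds do not by themselves determine the backreaction of the real universe.

## Appendix A: The lower bound on the backreaction

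For a symmetric tensor $T$ one has $|\mathrm{curl}\,T|^2=\frac12|\nabla_iT_{jk}-\nabla_jT_{ik}|^2$. Let $P(T)=\langle\nabla_iT_{jk}\nabla^jT^{ik}\rangle$. Expanding the curl gives the first equality below. Integrating by parts and commuting derivatives gives the second, a standard Weitzenböck formula [22]:

$$P(T)=\|\nabla T\|^2-\|\mathrm{curl}\,T\|^2=\|\mathrm{div}\,T\|^2-\langle Z(T)\rangle .\tag{A1}$$

Here $Z(T)=\sum_{i<j}\mathrm{sec}_{ij}(t_i-t_j)^2$, where the $t_i$ are the eigenvalues of $T$ and $\mathrm{sec}_{ij}$ are the sectional curvatures in its eigenframe. In particular, $|Z(T)|\le3\max|\mathrm{sec}|\,|T|^2$.

Assume the hypothesis of Theorem 1(b) and write $s=\|S\|_L$. By (6),

$$\|v\|/L=L\|\nabla\theta_L\|\le\sqrt3\,s .$$

*Large scales.* Integration by parts gives

$$\|\nabla v\|_L^2=-\langle v\cdot\mathrm{div}(\nabla v)_L\rangle\le\sqrt3\,\|v\|\,\|\nabla v\|_L/L .$$

Hence $\|\nabla v\|_L\le3s$ and $\|U\|_L\le4s$.

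Next, the equation for $U_L$ gives $\langle\nabla U\cdot\nabla U_L\rangle=\|\nabla U_L\|^2+L^2\|\nabla^2U_L\|^2$, which implies $\|\nabla U_L\|\le\|\nabla U\|$. Therefore

$$\|U\|^2=\|U\|_L^2+L^2\langle\nabla U\cdot\nabla U_L\rangle\le16s^2+L^2\|\nabla U\|^2 .$$

*Small scales.* The momentum constraint gives $\nabla^jU_{ij}=\nabla_i\theta_L-R_{ij}v^j$. Since $|R_{ij}v^j|\le|v|/(3L^2)$,

$$L^2\|\mathrm{div}\,U\|^2\le\tfrac{16}3s^2 .$$

Also $\mathrm{curl}\,U=B-\mathrm{curl}\,\nabla v$. In a Ricci eigenframe,

$$|\mathrm{curl}\,\nabla v|^2=\sum_{i<j}\mathrm{sec}_{ij}^2\,(v_i^2+v_j^2)\le\frac{|v|^2}{18L^4},$$

so $L^2\|\mathrm{curl}\,U\|^2\le2L^2\|B\|^2+\frac13s^2$. Identity (A1) now gives

$$L^2\|\nabla U\|^2\le\tfrac{17}3s^2+2L^2\|B\|^2+\tfrac12\|U\|^2 .$$

Combining the two estimates yields

$$\|U\|^2\le44s^2+4L^2\|B\|^2 .\tag{A2}$$

By (9), $-Q\le\|U\|^2+\|v\|^2/(3L^2)\le\|U\|^2+s^2$. This completes the proof of (8).

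Finally, for dust $\partial_tg_{ij}=2K_{ij}$, so

$$\partial_tR_{ij}=\nabla^k\nabla_iK_{jk}+\nabla^k\nabla_jK_{ik}-\nabla^2K_{ij}-\nabla_i\nabla_j\Theta .$$

Contract with $K^{ij}$ and average. Using $\mathrm{div}\,K=\nabla\Theta$ and (A1),

$$\langle K^{ij}\partial_tR_{ij}\rangle=\|\nabla K\|^2+\|\mathrm{div}\,K\|^2-2P(K)=\|B\|^2+\langle Z(K)\rangle .\tag{A3}$$

## Appendix B: The critical cylinder

Equation (13) implies $\frac{d}{dt}(a/\dot a)=(3m/a-\kappa)/\dot a^2$. Together with (14), this gives

$$X=a+2\kappa b=3m\,\dot a\int_0^t\frac{dt'}{a\dot a^2}.$$

For $\kappa=\kappa_*$ the integrals are elementary. With a parameter $0<u<1$,

$$\frac a{a_*}=\frac{2u^2}{3-u^2},\qquad\sqrt\Lambda\,t=2\,\mathrm{artanh}\,u-2\sqrt3\,\mathrm{artanh}\frac u{\sqrt3},$$

$$\frac X{a_*}=\frac{2(1-u^2)}{3u(3-u^2)}\left[\frac u{(1-u^2)^2}+\frac{3u}{2(1-u^2)}-u-\frac32\,\mathrm{artanh}\,u\right].$$

The cheese has matter density parameter 0.3 at $\sqrt\Lambda\,t\approx1.397$, which corresponds to $u\approx0.9419$. At that time

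$$\frac{\dot X}X\approx1.10\sqrt\Lambda,\qquad\frac{\dot a}a\approx0.203\sqrt\Lambda,\qquad8\pi G\rho\approx0.905\Lambda,\qquad H_c\approx0.690\sqrt\Lambda .$$

These give the values quoted in section II B.
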